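\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in, vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\saut}{\mathrm{SAut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\sout}{\mathrm{SOut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\title{\vspace{-30pt} Nielsen classes of generating pairs for the automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

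\maketitle

\begin{abstract}
We show that $\out(F_n)$ and $\sout(F_n)$ have infinitely many Nielsen classes of generating pairs for every $n \geq 3$. Kapovich proved this for $n \geq 8$ and asked about the remaining five ranks. The same holds for $\aut(F_n)$ and $\saut(F_n)$, and the classes remain distinct after applying automorphisms of the group. Except possibly for $\saut(F_3)$ and $\sout(F_3)$, we also show that the number of classes represented in a ball grows exponentially with the radius. All of our pairs are explicit: one generator has finite order, and the other is twisted by elements centralising a proper power of the first.
\end{abstract}

\section{Overview}

A generating pair of a group $G$ is the same thing as an epimorphism $F_2 \to G$. Two generating pairs are \emph{Nielsen equivalent} if they differ by an automorphism of $F_2$. They lie in the same \emph{$T$-system} if they differ by an automorphism of $F_2$ and an automorphism of $G$.

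By Grushko's theorem, a free product of two finite cyclic groups has only finitely many Nielsen classes of generating pairs. On the other hand, Zieschang \cite{Zieschang} found infinitely many in torus knot groups, and Heusener--Weidmann \cite{HeusenerWeidmann} did so in hyperbolic 2-bridge knot groups. Our interest is in the automorphism group of the free group $F_n$, which B.~H.~Neumann \cite{Neumann} showed to be two-generated for $n \geq 4$. We write $\saut(F_n)$ and $\sout(F_n)$ for the index two subgroups of $\aut(F_n)$ and $\out(F_n)$ that act on $\Z^n$ with determinant $1$.

Kapovich \cite[Theorems 5.5 and 5.6]{Kapovich} recently proved that $\out(F_n)$ and $\sout(F_n)$ have infinitely many Nielsen classes of generating pairs when $n \geq 8$. His construction needs room for automorphisms with disjoint supports, and he asked for which ranks $3 \leq n \leq 7$ the conclusion holds \cite[Question 8.1]{Kapovich}. We show that it holds for all of them.

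\begin{maintheorem}\label{mt1}
Let $n \geq 3$, and let $G$ be one of $\aut(F_n)$, $\saut(F_n)$, $\out(F_n)$ and $\sout(F_n)$. Then $G$ has infinitely many $T$-systems of generating pairs, and hence infinitely many Nielsen classes. The pairs may be chosen to have a common first entry, of finite order.
\end{maintheorem}

The bound on $n$ cannot be lowered. Indeed, $\sout(F_2) \cong \SL(2,\Z)$ is a central extension of $\Z/2 \ast \Z/3$ by $\Z/2$, and so has finitely many Nielsen classes of generating pairs.

We also count the classes. Fix a word metric on $G$, and let $N_G(L)$ be the number of $T$-systems that contain a pair whose entries have length at most $L$. This is trivially bounded above by an exponential function of $L$.

\begin{maintheorem}\label{mt2}
Let $G$ be $\aut(F_n)$ or $\out(F_n)$ with $n \geq 3$, or $\saut(F_n)$ or $\sout(F_n)$ with $n \geq 4$. There exists $\mu > 1$ such that $N_G(L) \geq \mu^L$ for all sufficiently large $L$.
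\end{maintheorem}

For $\saut(F_3)$ and $\sout(F_3)$, we obtain only a linear lower bound.

Both theorems come from replacing a generating pair $(a,b)$ by $(a,bv)$, where $v$ centralises an element of $\langle a \rangle$. This is the formula for a Dehn twist of an HNN extension with stable letter $b$, and twisting of a similar kind is used by Heusener--Weidmann \cite{HeusenerWeidmann}. We distinguish the resulting pairs by the classical commutator test, usually attributed to Higman. If $v$ commutes with $a$, then the commutator does not change and the test says nothing. We therefore choose $a$ to have a proper power whose centraliser is much larger than that of $a$ itself. Such elements exist already in rank three.

\textbf{Outline of paper.} Section 2 fixes notation and contains the twisting lemma and the invariant that we use. We prove Theorem \ref{mt1} for $n \geq 4$ in Section 3, and for $n = 3$ in Section 4. Theorem \ref{mt2} is proved in Section 5, and in Section 6 we discuss what the method leaves open. The Appendix records the compositions used in the proof of Proposition \ref{sautgen}.

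\section{Twisting generating pairs}

Fix a basis $x_1, \ldots, x_n$ of $F_n$. Automorphisms are composed as functions, so $(\phi\psi)(x) = \phi(\psi(x))$. In particular, $\theta\phi\theta^{-1}$ maps $\theta(x_i)$ to $\theta(\phi(x_i))$. We write $e_i \in \Z^n$ for the class of $x_i$, and $\bar\phi \in \GL(n,\Z)$ for the matrix whose $i$th column is the class of $\phi(x_i)$.

\textbf{Some automorphisms.} We use the following elements of $\aut(F_n)$, each of which fixes the basis elements that are not mentioned.
\begin{enumerate}
\item The \emph{Nielsen automorphisms} $\rho_{ij} : x_i \mapsto x_ix_j$ and $\lambda_{ij} : x_i \mapsto x_jx_i$, for $i \neq j$.
\item The \emph{inversions} $\eps_i : x_i \mapsto x_i^{-1}$.
\item The \emph{rotations} $r_i : x_i \mapsto x_{i+1},\ x_{i+1} \mapsto x_i^{-1}$. These have order 4, and $r_i^2 = \eps_i\eps_{i+1}$.
\item The elements $\tau_i : x_i \mapsto x_{i+1},\ x_{i+1} \mapsto (x_ix_{i+1})^{-1}$. These have order 3.
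\end{enumerate}
The Nielsen automorphisms generate $\saut(F_n)$ \cite{Gersten}. Evaluating on the basis gives
\begin{equation}\label{rels}
\tau_i = \rho_{i,i+1}\, r_i \qquad \text{and} \qquad \rho_{ik} = \rho_{ij}^{-1}\rho_{jk}\,\rho_{ij}\rho_{jk}^{-1} \quad (i,j,k \text{ distinct}).
\end{equation}
On the span of $e_i$ and $e_{i+1}$, the automorphisms $r_i$ and $\tau_i$ act by the matrices
\[ R = \mat{0}{-1}{1}{0} \qquad \text{and} \qquad T = \mat{0}{-1}{1}{-1}. \]

\begin{lemma}\label{nielsen}
Let $n \geq 3$. A subgroup of $\aut(F_n)$ that contains $r_1, \ldots, r_{n-1}$ and some $\rho_{ij}$ contains $\saut(F_n)$.
\end{lemma}

\begin{proof}
The group $\langle r_1, \ldots, r_{n-1}\rangle$ consists of signed permutations of the basis. It surjects onto the symmetric group, and contains every product of two inversions. Since $n \geq 3$, it acts transitively on the ordered pairs $(x_k^{\pm 1}, x_l^{\pm 1})$ with $k \neq l$. The conjugates of $\rho_{ij}$ by this group therefore include every $\rho_{kl}$ and every $\lambda_{kl}$.
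\end{proof}

\textbf{The twisting lemma.} All of our generating pairs are produced by the following observation.

\begin{lemma}\label{twist}
Let $(a,b)$ generate a group $G$, and let $g \in \langle a \rangle$. If $v \in \langle a, bgb^{-1} \rangle$ commutes with $g$, then $(a,bv)$ generates $G$.
\end{lemma}

\begin{proof}
The subgroup $\langle a, bv \rangle$ contains $(bv)g(bv)^{-1} = bgb^{-1}$. It therefore contains $v$, and hence $b$.
\end{proof}

\textbf{The invariant.} Let $G$ be one of the four groups in Theorem \ref{mt1}. The map $\phi \mapsto \bar\phi$ is defined on $G$, and for $a,b \in G$ we set
\[ \kappa(a,b) = \tr(C) + \tr(C^{-1}), \qquad \text{where } C = \bar a \bar b \bar a^{-1} \bar b^{-1}. \]

\begin{lemma}\label{invariant}
The function $\kappa$ is constant on each $T$-system of generating pairs of $G$.
\end{lemma}

\begin{proof}
Nielsen \cite{Nielsen} showed that every automorphism of $F_2 = \langle s,t \rangle$ sends $[s,t]$ to a conjugate of $[s,t]^{\pm 1}$. Hence $\kappa$ is constant on Nielsen classes.

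For $n \geq 3$, every isomorphism between finite index subgroups of $\out(F_n)$ is the restriction of conjugation by an element of $\out(F_n)$. This is due to Farb--Handel \cite{FarbHandel} for $n \geq 4$ and to Horbez--Wade \cite{HorbezWade} for $n \geq 3$. Bridson--Wade \cite{BridsonWade} proved the same statement for $\aut(F_n)$ with $n \geq 3$. Thus an automorphism of $G$ changes $C$ only by conjugation in $\GL(n,\Z)$.
\end{proof}

The second paragraph of this proof is not needed for any of our statements about Nielsen classes. Note also that a generating pair of $\aut(F_n)$ or $\saut(F_n)$ projects to a generating pair of $\out(F_n)$ or $\sout(F_n)$ with the same value of $\kappa$. It therefore suffices to work in $\aut(F_n)$ and $\saut(F_n)$.

To compute $\kappa(a,bv)$, we conjugate the commutator by $\bar b^{-1}$. This gives
\begin{equation}\label{kappa}
\kappa(a,bv) = \tr(BA_v) + \tr(B^{-1}A_v^{-1}), \qquad \text{where } B = \bar b^{-1}\bar a \bar b \text{ and } A_v = \bar v \bar a^{-1} \bar v^{-1}.
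\end{equation}

\textbf{The groups $Z_j$.} In all but one case, $v$ will range over a group of the form
\[ Z_j = \langle \tau_j,\ \eps_j\tau_j\eps_j \rangle. \]
Each $v \in Z_j$ preserves $\langle x_j, x_{j+1} \rangle$ and fixes the other basis elements. We write $V \in \SL(2,\Z)$ for its matrix on the span of $e_j$ and $e_{j+1}$, and let $m(v)$ be the top left entry of $VT^{-1}V^{-1}$.

The element $v_0 = \tau_j(\eps_j\tau_j\eps_j)^{-1}$ has matrix
\[ V_0 = \mat{0}{-1}{1}{-1}\mat{-1}{-1}{1}{0} = -\mat{1}{0}{2}{1}. \]
The first row of $T^{-1}$ is $(-1,1)$, so
\begin{equation}\label{mvalues}
m(v_0^k) = -1-2k \qquad \text{for all } k \in \Z.
\end{equation}

\begin{lemma}\label{trace}
Let $a = s\tau_j$, where $s$ fixes $x_j$ and $x_{j+1}$ and preserves the subgroup generated by the other basis elements. Suppose that the $2 \times 2$ submatrices of $B$ and $B^{-1}$ in rows and columns $j, j+1$ are $\diag(-1,\beta)$ and $\diag(0,\beta)$, respectively, for some $\beta \in \Z$. Then there is a constant $c$ such that
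\[ \kappa(a,bv) = c - m(v) \qquad \text{for all } v \in Z_j. \]
\end{lemma}

\begin{proof}
The matrix $A_v$ is block diagonal. Its block in rows and columns $j,j+1$ is $M = VT^{-1}V^{-1}$, and its other entries do not depend on $v$. By \eqref{kappa}, up to an additive constant, $\kappa(a,bv)$ equals
\[ -M_{11} + \beta\left( M_{22} + (M^{-1})_{22} \right). \]
Since $M$ has trace $-1$ and determinant $1$, we have $M + M^{-1} = -I$. The second term is therefore constant.
\end{proof}

\section{Proof of Theorem A: rank at least four}

In this section, $n \geq 4$. For $\delta = \pm 1$, define $a$ and $b$ by
\[ a = r_1\tau_3, \qquad b : x_1 \mapsto x_2 \mapsto \cdots \mapsto x_n \mapsto x_1^{\delta}. \]
The factors of $a$ commute, so $a$ has order 12, with $a^9 = r_1$ and $a^4 = \tau_3$. We have $\det \bar a = 1$, while $\det \bar b$ takes either sign according to the choice of $\delta$. Let $G$ be $\saut(F_n)$ if $\det \bar b = 1$, and $\aut(F_n)$ otherwise.

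\begin{prop}\label{highrank}
For every $v \in Z_3$, the pair $(a,bv)$ generates $G$. Moreover, $\kappa(a,bv) = c - m(v)$ for a constant $c$.
\end{prop}

\begin{proof}
The group $\langle a,b \rangle$ contains $\tau_3$, and contains $r_{i+1} = b^ir_1b^{-i}$ for $0 \leq i \leq n-2$. By \eqref{rels}, it contains $\rho_{34}$. Lemma \ref{nielsen} now shows that $\langle a,b \rangle = G$.

Take $g = r_1$, so that $bgb^{-1} = r_2$. The group $\langle a, r_2 \rangle$ contains both $\tau_3$ and
\[ r_2^2\,\tau_3\, r_2^{-2} = \eps_3\tau_3\eps_3, \]
and so contains $Z_3$. Every element of $Z_3$ commutes with $r_1$. By Lemma \ref{twist}, the pair $(a,bv)$ generates $G$ for each $v \in Z_3$.

Finally, $b^{-1}ab = (b^{-1}r_1b)\,\tau_2$. The first factor exchanges $x_n$ and $x_1$ up to sign, and fixes the other basis elements. The bottom right entries of $T$ and $T^{-1}$ are $-1$ and $0$. Hence the submatrices of $B$ and $B^{-1}$ in rows and columns $3,4$ are $\diag(-1,\beta)$ and $\diag(0,\beta)$, where $\beta = 0$ if $n = 4$ and $\beta = 1$ if $n \geq 5$. Lemma \ref{trace} completes the proof.
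\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1} for $n \geq 4$]
By Proposition \ref{highrank} and \eqref{mvalues}, the pairs $(a,bv_0^k)$, for $k \in \Z$, generate $G$ and have distinct values of $\kappa$. By Lemma \ref{invariant}, they lie in distinct $T$-systems, as do their images in $\out(F_n)$ or $\sout(F_n)$.
\end{proof}

\section{Proof of Theorem A: rank three}

In rank three there is no room for a rotation and a $\tau_j$ with disjoint supports. For $\aut(F_3)$, we can replace the rotation by an inversion. This is not available in $\saut(F_3)$, for which we need a different pair.

\subsection{The group $\aut(F_3)$}

Define
\[ a = \eps_1\tau_2, \qquad b : x_1 \mapsto x_2 \mapsto x_3 \mapsto x_1. \]
Here $a$ has order 6, with $a^3 = \eps_1$ and $a^4 = \tau_2$.

\begin{prop}\label{autthree}
For every $v \in Z_2$, the pair $(a,bv)$ generates $\aut(F_3)$. Moreover, $\kappa(a,bv) = c - m(v)$ for a constant $c$.
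\end{prop}

\begin{proof}
Let $K = \langle a,b \rangle$. Let $W_0$ and $W_1$ be the sets of signed permutations of the basis whose underlying permutations are even and odd, respectively. Then $W_0 = \langle \eps_1, b \rangle \leq K$, and $W_1 = r_1W_0 = r_2W_0$.

The group $K$ contains $\tau_2 = \rho_{23}r_2$ and $b^{-1}\tau_2b = \tau_1 = \rho_{12}r_1$. It therefore contains the sets $\rho_{12}W_1$ and $\rho_{23}W_1$. Conjugating these by $\eps_2$ and $\eps_3$, respectively, we see that $K$ also contains $\rho_{12}^{-1}W_1$ and $\rho_{23}^{-1}W_1$. For any $w \in W_1$, it follows that $K$ contains
\[ (\rho_{12}^{-1}w)(\rho_{23}^{-1}w)^{-1} \cdot (\rho_{12}w)(\rho_{23}w)^{-1} = \rho_{12}^{-1}\rho_{23}\,\rho_{12}\rho_{23}^{-1} = \rho_{13}. \]
Hence $K$ contains $b^{-1}\rho_{13}b = \rho_{32}$, and then $\rho_{12}$, by \eqref{rels}. This gives $W_1 \subset K$. By Lemma \ref{nielsen}, and since $\eps_1 \in K$, we have $K = \aut(F_3)$.

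Now take $g = \eps_1$, so that $bgb^{-1} = \eps_2$. The group $Z_2$ lies in $\langle a, \eps_2 \rangle$ and commutes with $\eps_1$, so Lemma \ref{twist} applies to each $v \in Z_2$. Lastly, $b^{-1}ab = \eps_3\tau_1$, and so the hypothesis of Lemma \ref{trace} holds with $j = 2$ and $\beta = -1$.
\end{proof}

\subsection{The group $\saut(F_3)$}

We now write an automorphism $\phi$ as the triple $(\phi(x_1),\phi(x_2),\phi(x_3))$. Define
\[ a = r_1 = (x_2,\ x_1^{-1},\ x_3), \qquad b = (x_1x_2,\ x_3,\ x_2^{-1}). \]
Both lie in $\saut(F_3)$. We take $g = a^2$ and $h = bgb^{-1}$. The automorphism $h$ inverts $x_1x_2$ and $x_3$ and fixes $x_2$, so
\[ g = (x_1^{-1},\ x_2^{-1},\ x_3), \qquad h = (x_2^{-1}x_1^{-1}x_2^{-1},\ x_2,\ x_3^{-1}). \]
The products $gh$ and $hg$ both equal $(x_2x_1x_2,\ x_2^{-1},\ x_3^{-1})$. Thus the whole of $\langle a,h \rangle$ commutes with $g$. On the span of $e_1$ and $e_2$, the automorphism $h$ acts by
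\[ H = \mat{-1}{0}{-2}{1}. \]

\textbf{Two-sided multiplications.} Let $E_i \leq F_3$ be the subgroup generated by the two basis elements other than $x_i$. For $p,q \in E_i$, let $t_i(p,q)$ be the automorphism that sends $x_i$ to $px_iq$ and fixes $E_i$ pointwise. These automorphisms form a group $\mathcal{T}_i$, in which
\[ t_i(p,q)\,t_i(p',q') = t_i(p'p,\ qq'). \]
Its commutator subgroup $\mathcal{T}_i'$ consists of those $t_i(p,q)$ with $p,q \in [E_i,E_i]$. Taking the classes of $p$ and $q$ identifies $\mathcal{T}_i/\mathcal{T}_i'$ with $\Z^2 \oplus \Z^2$. Every Nielsen automorphism lies in some $\mathcal{T}_i$.

\begin{prop}\label{sautgen}
The pair $(a,b)$ generates $\saut(F_3)$.
\end{prop}

\begin{proof}
Let $K = \langle a,b \rangle$. We first show that $\mathcal{T}_1' \leq K$. From the Appendix, $K$ contains
\[ d = (gb)^2 = t_1(x_2,\ x_3^{-1}), \qquad d' = gdg^{-1} = t_1(x_3,\ x_2), \qquad b^4 = t_1(1,\ x_2x_3x_2^{-1}x_3^{-1}). \]
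Conjugating $t_1(1,w)$ by $t_1(p,q)$ gives $t_1(1,qwq^{-1})$, and the second entries of $d$ and $d'$ generate $E_1$. Hence $K$ contains $t_1(1,w)$ for every $w$ in the normal closure of $x_2x_3x_2^{-1}x_3^{-1}$ in $E_1$, which is $[E_1,E_1]$. Since $g\,t_1(1,w)\,g^{-1} = t_1(g(w)^{-1},1)$, we conclude that $\mathcal{T}_1' \leq K$.

Next, let $\theta = ba = (x_3,\ x_2^{-1}x_1^{-1},\ x_2^{-1})$. This sends $x_1$ to $x_3$ and maps $E_1$ onto $E_3$, so
\[ \theta\, t_1(p,q)\, \theta^{-1} = t_3(\theta(p),\theta(q)). \]
In particular, $\mathcal{T}_3' \leq K$. Let $\Lambda \leq \Z^2 \oplus \Z^2$ be the image of $K \cap \mathcal{T}_3$, written in coordinates with respect to $e_1,e_2$ in each summand. The conjugates of $d^{-1}$ and $d'^{-1}$ by $\theta$ give the elements
\[ \xi = (1,1;\,0,-1) \qquad \text{and} \qquad \zeta = (0,1;\,1,1) \]
of $\Lambda$. Both $a$ and $h$ normalise $\mathcal{T}_3$, with
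\[ a\,t_3(p,q)\,a^{-1} = t_3(a(p),a(q)), \qquad h\,t_3(p,q)\,h^{-1} = t_3(h(q)^{-1},h(p)^{-1}). \]
Therefore $\Lambda$ is invariant under the maps
\[ a_* : (y;z) \mapsto (Ry;Rz) \qquad \text{and} \qquad h_* : (y;z) \mapsto (-Hz;-Hy). \]

We have $a_*\zeta = (-1,0;\,-1,1)$, and so $\Lambda$ contains, in turn,
\begin{align*}
\zeta - \xi - a_*\zeta &= (0,0;\,2,1), \\
h_*(0,0;\,2,1) &= (2,3;\,0,0), \\
2\xi + \zeta - (2,3;\,0,0) &= (0,0;\,1,-1), \\
(0,0;\,2,1) - a_*(0,0;\,1,-1) &= (0,0;\,1,0).
\end{align*}
Applying $a_*$ to the last element shows that $0 \oplus \Z^2 \leq \Lambda$, and applying $h_*$ then shows that $\Lambda = \Z^2 \oplus \Z^2$. Thus $K$ contains $\mathcal{T}_3$. It also contains $\theta^{-1}\mathcal{T}_3\theta = \mathcal{T}_1$ and $a\mathcal{T}_1a^{-1} = \mathcal{T}_2$, and so contains every Nielsen automorphism.
\end{proof}

\begin{prop}\label{sautthree}
Let $v = (ah)^2$. The pairs $(a,bv^k)$, for $k \geq 1$, generate $\saut(F_3)$ and have distinct values of $\kappa$.
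\end{prop}

\begin{proof}
The pairs generate by Proposition \ref{sautgen} and Lemma \ref{twist}. We have $\bar v = P \oplus (1)$, where
\[ P = (RH)^2 = \mat{5}{-2}{-2}{1}. \]
As $P$ is symmetric with determinant 1, it satisfies $PR^{-1}P = R^{-1}$. Hence $A_{v^k} = M \oplus (1)$, where
\[ M = P^kR^{-1}P^{-k} = P^{2k}R^{-1}. \]
Both $M$ and $M^{-1}$ have trace zero, being conjugate to $R^{-1}$ and $R$. A direct calculation gives
\[ B = \begin{pmatrix} -1 & 0 & 1 \\ 0 & 1 & 0 \\ -2 & 0 & 1 \end{pmatrix}, \qquad B^{-1} = \begin{pmatrix} 1 & 0 & -1 \\ 0 & 1 & 0 \\ 2 & 0 & -1 \end{pmatrix}. \]
By \eqref{kappa},
\[ \kappa(a,bv^k) = (-M_{11} + M_{22} + 1) + (\tr(M^{-1}) - 1) = -2M_{11} = 2\,(P^{2k})_{12}. \]
Conjugating $P$ by $\diag(1,-1)$ gives a matrix of positive integers, so $|(P^{2k})_{12}|$ is strictly increasing in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1} for $n = 3$]
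For $\aut(F_3)$ and $\out(F_3)$, we take the pairs $(a,bv_0^k)$ from Proposition \ref{autthree}, which have distinct values of $\kappa$ by \eqref{mvalues}. For $\saut(F_3)$ and $\sout(F_3)$, we take the pairs from Proposition \ref{sautthree}. In each case, Lemma \ref{invariant} shows that the pairs lie in distinct $T$-systems.
\end{proof}

\section{Proof of Theorem B}

So far we have used only a cyclic subgroup of $Z_j$. To prove Theorem \ref{mt2}, we use a free subgroup of rank two, and show that $m$ takes exponentially many values on it.

Let $u_1 = v_0^2$ and $u_2 = \tau_jv_0^2\tau_j^{-1}$. Their matrices are unipotent, and fix the vectors $(0,1)$ and $T(0,1) = (-1,-1)$, respectively. These two vectors form a basis of $\Z^2$, in which the matrices become
\[ \mat{1}{\pm 4}{0}{1} \qquad \text{and} \qquad \mat{1}{0}{\pm 4}{1}. \]
They generate a free group of rank two, by the usual ping-pong argument. Let $S_\ell \subset Z_j$ be the set of reduced words of length at most $\ell$ in $u_1$ and $u_2$.

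\begin{lemma}\label{count}
For all sufficiently large $\ell$, the function $m$ takes at least $2^\ell$ values on $S_\ell$.
\end{lemma}

\begin{proof}
The elements $v \in S_\ell$ give at least $3^\ell$ distinct matrices $V$, all lying in a torsion-free subgroup of $\SL(2,\Z)$. The centraliser of $T$ in $\SL(2,\Z)$ is finite. The corresponding matrices $M = VT^{-1}V^{-1}$ are therefore distinct. Their entries have absolute value at most $D^\ell$, for some constant $D > 1$ and all $\ell \geq 1$.

Each $M$ has trace $-1$ and determinant $1$, so
\[ M = \mat{m}{y}{z}{-1-m}, \qquad \text{with } yz = -(m^2+m+1) \neq 0. \]
Thus the number of matrices $M$ with a given value of $m$ is at most twice the number of positive divisors of $m^2+m+1$. For every $\eta > 0$, a positive integer $N$ has $O(N^\eta)$ divisors. Choosing $\eta$ small in terms of $D$, we find that each value of $m$ occurs for at most $(3/2)^\ell$ of the matrices $M$, once $\ell$ is large. The result follows.
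\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
Take $a$, $b$ and $Z_j$ as in Proposition \ref{highrank} if $n \geq 4$, and as in Proposition \ref{autthree} if $n = 3$, passing to their images in $\out(F_n)$ where appropriate. For each $v \in S_\ell$, the pair $(a,bv)$ generates $G$, and $\kappa(a,bv) = c - m(v)$. There is a constant $c'$ such that both entries of the pair have length at most $c'\ell$, for all $\ell \geq 1$. By Lemmas \ref{invariant} and \ref{count}, we have $N_G(c'\ell) \geq 2^\ell$ for all large $\ell$. Since $N_G$ is non-decreasing, this proves the theorem.
\end{proof}

\section{Limitations and further questions}

\textbf{Growth in rank three.} Proposition \ref{sautthree} gives a linear lower bound for $N_G(L)$ when $G$ is $\saut(F_3)$ or $\sout(F_3)$. The argument of Section 5 does not improve on this. The reason is that $a$ and $h$ both have order two modulo $g$, so the group $\langle a,h \rangle$ by which we may twist is virtually cyclic.

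\textbf{Question:} Does $N_G(L)$ grow exponentially for $G = \sout(F_3)$?

\textbf{Stabilisation.} The pairs in each of our families become Nielsen equivalent once a trivial third entry is added. Since both $(a,b)$ and $(a,bv)$ generate, Nielsen moves give
\[ (a,\,bv,\,1) \longrightarrow (a,\,bv,\,v) \longrightarrow (a,\,b,\,v) \longrightarrow (a,\,b,\,1). \]
Our examples therefore do not bear on Kapovich's question about redundant generating triples of $\out(F_n)$ \cite[Question 8.2]{Kapovich}.

\appendix
\section{Appendix: Compositions in $\saut(F_3)$}

Table \ref{comps} lists the automorphisms used in Section 4.2. The row for a product $\phi\psi$ is obtained by substituting the row for $\phi$ into the row for $\psi$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|} \hline
$\phi$ & $\phi(x_1)$ & $\phi(x_2)$ & $\phi(x_3)$ \\ \hline
$a$ & $x_2$ & $x_1^{-1}$ & $x_3$ \\
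$b$ & $x_1x_2$ & $x_3$ & $x_2^{-1}$ \\
$g = a^2$ & $x_1^{-1}$ & $x_2^{-1}$ & $x_3$ \\
$h = bgb^{-1}$ & $x_2^{-1}x_1^{-1}x_2^{-1}$ & $x_2$ & $x_3^{-1}$ \\
$\theta = ba$ & $x_3$ & $x_2^{-1}x_1^{-1}$ & $x_2^{-1}$ \\
$b^2$ & $x_1x_2x_3$ & $x_2^{-1}$ & $x_3^{-1}$ \\
$b^4$ & $x_1x_2x_3x_2^{-1}x_3^{-1}$ & $x_2$ & $x_3$ \\
$gb$ & $x_1^{-1}x_2^{-1}$ & $x_3$ & $x_2$ \\
$d = (gb)^2$ & $x_2x_1x_3^{-1}$ & $x_2$ & $x_3$ \\
$d' = gdg^{-1}$ & $x_3x_1x_2$ & $x_2$ & $x_3$ \\ \hline
\end{tabular}
\caption{The images of the basis under some elements of $\langle a,b \rangle$.}
\label{comps}
\end{table}

\end{document}
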